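\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{lmodern}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}


\title{Holes of consecutive lengths in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all $k\ge 1024$ and $g\ge 9$, every graph with chromatic number at least $k$ and girth at least $g$ has induced cycles of at least $(k/512)^{\lfloor (g-5)/2\rfloor}$ consecutive lengths. This is best possible up to a constant factor in the exponent.

In particular, once the girth is large, a fixed chromatic number forces arbitrarily many consecutive hole lengths, which answers a question of Scott and Seymour. The same argument extends to induced cycles the theorem of Sudakov and Verstra\"ete on cycle lengths in graphs of given average degree and girth, with a loss of two in the exponent.
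\end{abstract}

\section{Introduction}

A \emph{hole} in a graph is an induced cycle of length at least four. We say that a graph has \emph{holes of $t$ consecutive lengths} if for some integer $\ell$ it has a hole of each of the lengths $\ell+1,\ldots,\ell+t$.

Much of the work on hole lengths goes back to three conjectures of Gy\'arf\'as~\cite{gyarfas}, according to which graphs of bounded clique number and large chromatic number have odd holes, long holes, and long odd holes. These were proved by Scott and Seymour~\cite{odd}, by Chudnovsky, Scott and Seymour~\cite{long}, and by Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd}, respectively. Scott and Seymour~\cite{residue} later found holes in every residue class under the same hypotheses. For triangle-free graphs they obtained a stronger conclusion.

\begin{theorem}[Scott and Seymour~\cite{consecutive}]\label{thm:ss}
For every $t$ there exists $k$ such that every triangle-free graph with chromatic number at least $k$ has holes of $t$ consecutive lengths.
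\end{theorem}

Here $k$ has to grow with $t$, since a fixed graph has only finitely many holes. If we drop the requirement that the cycles be induced, then it is known that large girth can take over the role of large chromatic number. This follows from the next result, the first part of which settled a conjecture of Erd\H{o}s.

\begin{theorem}[Sudakov and Verstra\"ete~\cite{sv}]\label{thm:sv}
Every graph of average degree $k$ and girth $g$ has cycles of $\Omega(k^{\lfloor (g-1)/2\rfloor})$ consecutive even lengths. Every graph of chromatic number $k$ and girth $g$ has cycles of $\Omega(k^{\lfloor (g-1)/2\rfloor})$ distinct odd lengths.
\end{theorem}

The cycles in Theorem~\ref{thm:sv} are far longer than the girth, so nothing prevents them from having chords. In their survey of $\chi$-boundedness, Scott and Seymour raised the corresponding question for holes.

\begin{problem}[Scott and Seymour, Section~12 of~\cite{survey}]\label{prob}
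Is there an integer $k$ such that for every $t$, every graph with chromatic number at least $k$ and sufficiently large girth has holes of $t$ consecutive lengths?
\end{problem}

We show that the answer is yes, and that girth logarithmic in $t$ is already enough.

\begin{theorem}\label{thm:main}
Let $k\ge 1024$ and $g\ge 9$ be integers. Every graph with chromatic number at least $k$ and girth at least $g$ has holes of at least
$$\left(\frac{k}{512}\right)^{\lfloor (g-5)/2\rfloor}$$
consecutive lengths.
\end{theorem}

The probabilistic construction of Erd\H{o}s~\cite{erdos} gives graphs of chromatic number at least $k$ and girth at least $g$ with only $k^{O(g)}$ vertices. Thus, in the range of Theorem~\ref{thm:main}, the number of consecutive hole lengths that can be guaranteed is $k^{\Theta(g)}$. Taking $k=1024$, we also see that for $q\ge 3$, every graph with chromatic number at least $1024$ and girth at least $2\lceil\log_2 q\rceil+5$ has holes of all lengths modulo $q$. In contrast to~\cite{residue}, the required chromatic number does not depend on the modulus.

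Large average degree cannot force holes of both parities, as the graph may be bipartite. Apart from this, the same conclusion holds.

\begin{theorem}\label{thm:degree}
Let $D\ge 4096$ and $g\ge 9$ be integers. In every graph with average degree at least $D$ and girth at least $g$, the set of hole lengths contains an arithmetic progression with difference two and at least
$$\left\lfloor\frac12\left(\frac{D}{2048}\right)^{\lfloor (g-5)/2\rfloor}\right\rfloor$$
terms.
\end{theorem}

The exponent in both theorems is two less than in Theorem~\ref{thm:sv}. We do not control the parity of the progression in Theorem~\ref{thm:degree}.

Two questions are left open. First, we do not know the least $k$ that works in Problem~\ref{prob}; long odd cycles show that it is at least $4$. Second, our proof gives no upper bound on the lengths of the holes it finds. It therefore does not answer Problem~12.8 of~\cite{survey}, which asks for a number of consecutive lengths that grows with the lengths themselves.

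\medskip

\paragraph{\textbf{Terminology and notation.}} Graphs are finite and simple, and the length of a path is its number of edges. We write $G[X]$ for the subgraph induced by $X\subseteq V(G)$, and $\chi(X)$ for its chromatic number. The set $N[X]$ consists of the vertices that lie in $X$ or have a neighbour in $X$, and $N^i[v]$ is the set of vertices at distance at most $i$ from $v$. Distances and neighbourhoods refer to the host graph $G$ unless a subscript indicates otherwise. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A walk $p_0p_1\ldots p_n$ is \emph{non-backtracking} if $p_{i-1}\ne p_{i+1}$ for $0<i<n$. Such a walk is a path whenever $n$ is less than the girth.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:degree}}

Our starting point is the way in which Steiner~\cite[Lemma~8]{steiner} controls path lengths in digraphs of large dichromatic number, building on the BFS layerings of Aboulker et al.~\cite{aboulker}. If a path $P$ lies within one layer, then all its vertices are equally far from the root. Entering $P$ at successive vertices and following it to a fixed end therefore gives paths of consecutive lengths, and a single return path closes all of them into cycles. Paths within layers are also central to~\cite{verstraete,sv}.

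To obtain holes in this way we have to deal with two kinds of chords. The vertex from which we enter $P$ may have further neighbours on $P$; this is handled by Lemma~\ref{lemma:path}. In addition, the shortest paths from the root may touch the return path in many different layers, which changes the lengths of the resulting holes. Lemma~\ref{lemma:closing} shows that this can be avoided at the cost of a constant factor. We begin with an observation on small balls.

\begin{lemma}\label{lemma:ball}
Let $G$ be a graph of girth at least $9$ and let $c\in V(G)$. Then $N^3[c]$ induces a forest. If $H$ is a subgraph of $G$ with minimum degree $\delta\ge 2$, then $H-N^3[c]$ is non-null and has minimum degree at least $\delta-1$.
\end{lemma}
\begin{proof}
Take a BFS tree of $G[N^3[c]]$ rooted at $c$. Any further edge inside $N^3[c]$ would create a cycle of length at most $7$, and a vertex outside $N^3[c]$ with two neighbours in it would create a cycle of length at most $8$. Both assertions follow, since $H$ contains a cycle.
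\end{proof}

Next we find an exponentially long path that never comes close to itself. We grow it one vertex at a time, guided by a potential function in the manner of Erd\H{o}s and Selfridge~\cite{selfridge}.

\begin{lemma}\label{lemma:path}
Let $r,d\ge 2$ be integers, let $G$ be a graph of girth at least $2r+5$, and let $H$ be a subgraph of $G$ with minimum degree at least $d+1$. Put $n:=\lfloor (d/2)^r\rfloor+3$. Then every path $p_0p_1p_2p_3$ in $G$ with $p_3\in V(H)$ extends to a path $p_0p_1\ldots p_n$ such that $p_3\ldots p_n$ is a path in $H$ and
$$\dist(p_i,p_j)\ge 3\quad\text{whenever } |i-j|\ge 3.$$
\end{lemma}
\begin{proof}
Let $\theta:=d/2$. For each $v\in V(H)$ and each neighbour $u$ of $v$ in $G$, fix $d$ neighbours of $v$ in $H$ that are different from $u$, and call them the \emph{successors} of $(u,v)$. A walk is \emph{admissible} if it starts with $p_0p_1p_2p_3$ and each later vertex is a successor of the preceding two. Admissible walks are non-backtracking, so the girth assumption implies the following.
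\begin{equation}\label{eq:near}
\text{In an admissible walk, } \dist(p_i,p_j)\ge 3 \text{ whenever } 3\le |i-j|\le 2r+2.
\end{equation}
Call an admissible walk \emph{spread} if $\dist(p_i,p_j)\ge 3$ for all $i,j$ with $|i-j|\ge 3$. A spread walk is a path, and our task is to find one of length $n$.

Let $W=p_0\ldots p_i$ be spread. A \emph{threat} to $W$ consists of an index $0\le j\le i-3$ and an admissible extension $p_0\ldots p_{i+q}$ of $W$, with $1\le q\le r$, such that $p_{i+q}$ is the only one of $p_{i+1},\ldots,p_{i+q}$ that lies in $N^2[p_j]$. We call $q$ the \emph{length} of the threat and $\theta^{-q}$ its \emph{weight}. Let $\Phi(W)$ be the total weight of the threats to $W$.

We claim that there is at most one threat with a given index $j$. Suppose that there are two. Neither extension continues the other, so they separate at some vertex $y$, which is $p_i$ or comes after it. We have $y\notin N^2[p_j]$, either because $W$ is spread or by the definition of a threat. The two branches together form a non-backtracking walk of length at most $2r$, and hence a path, which passes through $y$ and has both ends in $N^2[p_j]$. These ends are also joined by a path of length at most $4$ inside $N^2[p_j]$. The two paths are different, so $G$ has a cycle of length at most $2r+4$, a contradiction.

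We now construct spread walks $W=p_0\ldots p_i$ with $\Phi(W)<2$ for $i=3,\ldots,n$. For $i=3$, the given path is spread and has no threats, by~\eqref{eq:near}. Suppose that we have such a walk $W$ for some $i<n$. Among the $d$ successors of $(p_{i-1},p_i)$, choose $p_{i+1}$ such that the threats whose extension continues with $p_{i+1}$ have total weight at most $\Phi(W)/d<\theta^{-1}$. None of these threats has length one, so $p_{i+1}\notin N^2[p_j]$ for all $j\le i-3$. The same holds for $j=i-2$ by~\eqref{eq:near}. Hence $W':=p_0\ldots p_{i+1}$ is spread.

Since $r+3\le 2r+2$, it follows from~\eqref{eq:near} that no threat to $W'$ has index $i-2$. Every threat to $W'$ of length $q<r$ is therefore a threat to $W$ of length $q+1$ that continues with $p_{i+1}$. By the claim, at most $i-2$ threats to $W'$ have length $r$. As $i-2\le n-3\le\theta^r$, we obtain
$$\Phi(W')\le \theta\cdot\frac{\Phi(W)}{d}+(i-2)\theta^{-r}<1+1=2,$$
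which completes the induction.
\end{proof}

For the next two lemmas, let $G$ be a connected graph with a root $z$, let $L_i$ be the set of vertices at distance exactly $i$ from $z$, and fix an integer $\rho\ge 3$. The \emph{depth} of a vertex $y$ is $\rho-\dist(z,y)$, so the depths of adjacent vertices differ by at most one. For each $v\in L_\rho$ we fix a shortest path $v=v^0,v^1,\ldots,v^\rho=z$. Note that $v^i$ has depth $i$.

The following lemma needs no assumption on the girth. It serves the same purpose as the showers with recirculators of Scott and Seymour~\cite{consecutive,residue}.

\begin{lemma}\label{lemma:closing}
Every non-empty set $Y\subseteq L_\rho$ can be partitioned into at most $64$ classes such that for each class $F$ there are a vertex $x\in Y$ and an integer $\lambda\ge 0$ with the following property:

For every $v\in F$ there is an induced path $R_v$ of length $\lambda$ from $x^1$ to $v^1$, each of whose vertices has depth at least $3$ or is one of $x^1,x^2,v^1,v^2$.
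\end{lemma}
\begin{proof}
Let $U$ be the subgraph induced by the vertices of depth at least $3$. For $u,v\in Y$, let $h(u,v)$ be the least $i\ge 3$ with $\dist_U(u^i,v^i)\le 4$. It exists because $u^\rho=v^\rho$. Choose $a,b\in Y$, not necessarily distinct, such that $h:=h(a,b)$ is maximum, and put
$$A:=\{a^1,\ldots,a^h\},\qquad B:=\{b^1,\ldots,b^h\}.$$
Let $T$ be a path of length at most $4$ in $U$ between $a^h$ and $b^h$. All vertices of $T$ have depth at least $h-2$. We first show that
\begin{equation}\label{eq:arms}
\text{every } y\in N[A]\cap N[B] \text{ of depth at least } 4 \text{ has depth at least } h-1.
\end{equation}
Indeed, $y$ is equal or adjacent to both $a^i$ and $b^j$ for some $3\le i,j\le h$, and by symmetry we may assume that $i\le j\le i+2$. Then $\dist_U(a^j,b^j)\le (j-i)+2\le 4$. Hence $j=h$, and~\eqref{eq:arms} follows.

Now let $v\in Y$ and $i:=h(v,a)\le h$. Let $w_1w_2\ldots$ be the walk that follows $v^1,\ldots,v^i$ and then a path of length at most $4$ in $U$ to $a^i$. The vertices of this last path have depth at least $i-2$, so each $w_s$ has depth at least $s-6$. Let $s$ be minimum with $w_s\in N[A\cup B]$. The rest of the argument is symmetric in $a$ and $b$, so we may assume that $w_s$ is equal or adjacent to $a^j$ for some $1\le j\le h$.

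Suppose first that $w_s$ has depth at most $4$. Then $s\le 10$ and $j\le 5$. Let $R_v$ be a shortest path from $a^1$ to $v^1$ in the subgraph induced by $\{w_1,\ldots,w_s,a^j,\ldots,a^1\}$. Its length is at most $(s-1)+1+(j-1)\le 14$, and it has the required form with $x=a$.

Suppose next that $w_s$ has depth at least $5$. Then $j\ge 4$ and $s\le j+7$. Put $X:=\{w_1,\ldots,w_s\}\cup\{a^j,\ldots,a^h\}$, and let $R_v$ be a shortest path from $b^1$ to $v^1$ in the subgraph induced by $X\cup V(T)\cup B$. It has the required form with $x=b$, and its length is at most
$$(s-1)+1+(h-j)+4+(h-1)\le 2h+10.$$
We claim that $R_v$ contains a vertex of depth at least $h-2$. If not, then $R_v$ avoids $T$ and so lies in $X\cup B$. It has one end in $X$ and the other in $B$, and thus contains a vertex $y\in X\cap N[B]$. By the choice of $s$, the vertex $y$ is one of $w_s,a^j,\ldots,a^h$. So $y$ lies in $N[A]$ and has depth at least $4$, and~\eqref{eq:arms} gives a contradiction. This proves the claim. Since both ends of $R_v$ have depth $1$, its length is at least $2h-6$.

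In both cases $x\in\{a,b\}$, and the length of $R_v$ is one of the at most $32$ numbers in $\{0,\ldots,14\}\cup\{2h-6,\ldots,2h+10\}$. Grouping the vertices $v$ according to $x$ and this length gives the partition.
\end{proof}

We now put these lemmas together. The remaining point is to connect $x^1$ to the start of the long path without creating chords. We achieve this by choosing the connection first and the long path afterwards.

\begin{lemma}\label{lemma:holes}
Let $r,d\ge 2$ be integers and suppose that $G$ has girth at least $2r+5$. Let $K\subseteq L_\rho\cup L_{\rho+1}$ be such that $G[K]$ is connected and $Y:=K\cap L_\rho$ is non-empty, and let $F$ be a class of the partition of $Y$ given by Lemma~\ref{lemma:closing}. Let $H$ be a subgraph of $G[K]$ with minimum degree at least $d+3$.

Then there are a path $p_3\ldots p_n$ in $H$ with more than $(d/2)^r$ vertices and an integer $\ell$ such that $G$ has a hole of length $\ell+i$ for every $i\in\{3,\ldots,n\}$ with $p_i\in F$.
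\end{lemma}
\begin{proof}
Let $x$, $\lambda$ and $(R_v)_{v\in F}$ be as in Lemma~\ref{lemma:closing}. By Lemma~\ref{lemma:ball}, the graph $H_1:=H-N^3[x^2]$ is non-null and has minimum degree at least $d+2$. Put
$$Z:=V(H_1)\cup\{v^1\mid v\in V(H_1)\cap F\}.$$
Every vertex of $Z$ has distance at least $3$ from $x^2$. In particular, $x^1\notin N[Z]$.

The graph $G[K\cup\{x^1\}]$ is connected, since $x\in K$. Let $S$ be a shortest path in this graph from $x^1$ to $N[Z]$, and let $m$ be its last vertex. Then $m\in K\setminus Z$, the vertex $m$ has a neighbour in $Z$, and $V(S)\setminus\{m\}$ is anticomplete to $Z$. If $m$ has a neighbour in $V(H_1)$, let $p_0$ be such a neighbour and put $c:=m$. Otherwise $m$ is adjacent to $p_0^1$ for some $p_0\in V(H_1)\cap F$, and we put $c:=p_0^1$. In either case $c\notin V(H_1)$, the vertex $c$ is adjacent to $p_0$, and $m$ is equal or adjacent to $c$.

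Choose a path $p_0p_1p_2p_3$ in $H_1$. Since $cp_0p_1p_2p_3$ is a path and the girth is at least $9$, we have $\dist(c,p_3)=4$. Thus $p_3$ belongs to $H_2:=H_1-N^3[c]$, which has minimum degree at least $d+1$ by Lemma~\ref{lemma:ball}. Applying Lemma~\ref{lemma:path} to $H_2$, we obtain a path $P=p_0\ldots p_n$ with $n-2>(d/2)^r$, such that $p_3\ldots p_n$ is a path in $H_2$ and $\dist(p_i,p_j)\ge 3$ whenever $|i-j|\ge 3$. As $G$ has no cycles of length $3$ or $4$, it follows that
\begin{equation}\label{eq:private}
P \text{ is induced, and no vertex outside } P \text{ has two neighbours on } P.
\end{equation}

The set $J:=V(S)\cup\{c,p_0,p_1,p_2\}$ induces a connected subgraph. Let $Q$ be a shortest path from $x^1$ to $p_2$ in $G[J]$. Its ends are non-adjacent, because $p_2\in Z$. This path will be common to all our holes.

Fix $i\ge 3$ such that $v:=p_i$ lies in $F$. Let $Q_i$ be obtained by following $R_v$ from $x^1$ to $v^1$, then the edge $v^1p_i$, and then $P$ from $p_i$ back to $p_2$. Let $I$ be the set of internal vertices of $R_v$. The vertices of $I$ have depth at least $2$, while those of $K$ have depth at most $0$, so $I$ is anticomplete to $K$. Moreover, $x^1$ has no neighbour in $Z$, and by~\eqref{eq:private} the only neighbour of $v^1$ on $P$ is $p_i$. Hence $Q_i$ is an induced path from $x^1$ to $p_2$, and its length is $\lambda+i-1$.

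The interior of $Q_i$ is the union of $I$ and $I':=\{v^1,p_3,\ldots,p_i\}$. We check that both sets are anticomplete to $J\setminus\{x^1,p_2\}$.

First consider $I$. All vertices of $J\setminus\{x^1\}$ lie in $K$, except that $c$ may be the vertex $p_0^1\in Z$, of depth $1$. In that case the only possible neighbours of $c$ in $I$ are $x^2$ and $v^2$. However, $c$ is not adjacent to $x^2$ since $c\in Z$, and it is not adjacent to $v^2$ since $v\notin N^3[c]$.

Next consider $I'$. As $I'\subseteq Z$, it is anticomplete to $V(S)\setminus\{m\}$. As $p_3,\ldots,p_i$ lie outside $N^3[c]$, the set $I'$ is disjoint from $N^2[c]$, and is therefore anticomplete to $\{c,m,p_0\}$. Finally, $I'$ is anticomplete to $\{p_1\}$ by~\eqref{eq:private}.

So $Q$ and $Q_i$ are induced paths with the same pair of non-adjacent ends and with anticomplete interiors. Their union is a hole of length $\ell+i$, where $\ell:=|E(Q)|+\lambda-1$ does not depend on $i$.
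\end{proof}

Both theorems now follow by finding a suitable subgraph $H$. For Theorem~\ref{thm:main} all its vertices will lie in one class $F$, and for Theorem~\ref{thm:degree} it will be bipartite with one side in $F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r:=\lfloor (g-5)/2\rfloor\ge 2$ and $d:=\lceil k/128\rceil-4$. Then $k>128(d+3)$, and $d\ge k/256\ge 4$ because $k\ge 1024$.

Let $G$ have chromatic number at least $k$ and girth at least $g$. We may assume that $G$ is connected. Choose a root $z$ and consider the layers $L_i$. Using one set of colours on the even layers and another on the odd layers, we see that $\chi(L_\rho)\ge k/2$ for some $\rho$. Let $K$ be the vertex set of a component of $G[L_\rho]$ with $\chi(K)\ge k/2>64(d+3)$. By Lemma~\ref{lemma:ball} we have $\rho\ge 3$.

Apply Lemma~\ref{lemma:closing} to $K$. Some class $F$ satisfies $\chi(F)\ge d+4$, and so $G[F]$ has a subgraph $H$ of minimum degree at least $d+3$. All vertices of the path given by Lemma~\ref{lemma:holes} lie in $F$. Hence $G$ has holes of more than $(d/2)^r\ge (k/512)^r$ consecutive lengths.
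\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $r:=\lfloor (g-5)/2\rfloor\ge 2$ and $d:=\lfloor D/512\rfloor-2$. Then $d\ge D/1024\ge 4$ because $D\ge 4096$.

Let $G$ have average degree at least $D$ and girth at least $g$. Again we may assume that $G$ is connected, and we choose a root $z$. Let $G_i$ be the graph on $L_i\cup L_{i+1}$ formed by the edges of $G[L_i\cup L_{i+1}]$ that have an end in $L_i$. Each edge of $G$ lies in exactly one of the graphs $G_i$, and each vertex in at most two. Consequently some $G_\rho$ has a component, with vertex set $K$ say, that has at least $\frac D4|K|$ edges. By Lemma~\ref{lemma:ball} we have $\rho\ge 3$.

Apply Lemma~\ref{lemma:closing} to $Y:=K\cap L_\rho$. If $Y'$ is a uniformly random subset of $Y$, then each edge of our component has exactly one end in $Y'$ with probability $\frac12$. So we can fix $Y'\subseteq Y$ such that at least $\frac D8|K|$ edges join $Y'$ to $K\setminus Y'$. For some class $F$, at least $\frac{D}{512}|K|$ of these edges join $Y'\cap F$ to $K\setminus Y'$. By repeatedly deleting vertices of degree at most $D/512$, we obtain a bipartite subgraph $H$ of $G[K]$ with one side contained in $F$ and with minimum degree at least $\lfloor D/512\rfloor+1=d+3$.

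The path given by Lemma~\ref{lemma:holes} has more than $(d/2)^r\ge (D/2048)^r$ vertices, and every second one of them lies in $F$. The lengths of the corresponding holes form the required progression.
\end{proof}

\end{document}
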